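\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\newcommand{\hil}{\mathrm{d}_{\Omega}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Morse geodesics and singular value gaps]{Morse Geodesics and Singular Value Gaps in Convex Projective Geometry: A Short Proof}
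\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Islam and Weisman showed that the first and last singular value gaps grow linearly along any sequence of automorphisms which tracks a Morse geodesic in a properly convex domain. We give a short proof, with an explicit rate, by testing the Morse property on one explicit path. The same method gives their converse theorem without the assumption that the domain is divisible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A properly convex domain $\Omega\subset\Pb(\Rb^d)$ carries a Hilbert metric $\hil$, which is invariant under the group $\Aut(\Omega)$ of its projective symmetries. An automorphism is thus both an isometry and a matrix, and negative curvature can be sought on either side. Metrically, it appears as stability of quasi-geodesics. For matrices, it appears as gaps between singular values, as in the theory of Anosov representations. For hyperbolic groups acting cocompactly, the two were linked by Benoist \cite{B2004}. Islam--Weisman \cite{IW} discovered that the link persists along a single geodesic, however much flatness the rest of the domain contains.

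\subsubsection*{Summary of results}
We give an elementary proof of the main theorem of \cite{IW}, which is Theorem~\ref{thm:main} below. We attach to a projective geodesic a function $G(s,t)$, defined from the cone over $\Omega$ alone. This function is superadditive, it grows linearly when the geodesic is Morse, and it computes singular value gaps up to bounded error. It also yields the converse theorem, and the results of \cite{IW} on contraction and boundary regularity of Morse geodesics.

\subsection*{Statement of the main results}
We assume throughout that $d\ge3$. When $d=2$ the domain is a line and there is only one gap, so both theorems below are trivial.

\subsection{Morse geodesics and strong uniform regularity}
Geodesics have unit speed and are defined on closed intervals. A geodesic is \emph{projective} if it lies in a projective line. An \emph{$(L,A)$-quasi-geodesic} is a map $y$ from an interval to $\Omega$, possibly discontinuous, with $|s-t|/L-A\le\hil(y_s,y_t)\le L|s-t|+A$.

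\begin{definition}
A geodesic $c$ is \emph{$M$-Morse} if, for all $L$ and $A$, every $(L,A)$-quasi-geodesic with endpoints on $c$ stays within distance $M(L,A)$ of $c$. A sequence $\{\gamma_n\}$ in $\Aut(\Omega)$ \emph{$R$-tracks} a geodesic ray $c$ with respect to $o\in\Omega$ if $\hil(\gamma_no,c(n))<R$ for all $n$.
\end{definition}

Write $\sigma_1(g)\ge\dots\ge\sigma_d(g)$ for the singular values of $g$, and put $\mu_{i,j}=\log(\sigma_i/\sigma_j)$.

\begin{definition}
A divergent sequence $\{\gamma_n\}$ is \emph{strongly uniformly $k$-regular}, with constants $C,N>0$, if
\[
\mu_{k,k+1}(\gamma_n^{-1}\gamma_{n+m})>C\,\mu_{1,d}(\gamma_n^{-1}\gamma_{n+m})\qquad\text{for all $n$ and all $m>N$.}
\]
\end{definition}

\begin{theorem}[Section~\ref{sec:sv}; {\cite[Theorem 1.6]{IW}}]\label{thm:main}
Let $c$ be an $M$-Morse geodesic ray in a properly convex domain $\Omega$. Every sequence which $R$-tracks $c$ with respect to $o$ is strongly uniformly $k$-regular for $k=1$ and $k=d-1$. The constant $C$ depends only on $M$, and $N$ depends only on $M$, $R$ and the pointed domain $(\Omega,o)$.
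\end{theorem}

In \cite{IW} the constant $C$ comes from compactness, and is allowed to depend on $R$ and $(\Omega,o)$. Ours is explicit: for a projective ray, one may take $C=e^{-2D}/(12D+12)$ with $D=2M(4,2)$.

\subsection{The converse}
A point of $\partial\Omega$ is a \emph{$C^1$ point} if it lies on only one supporting hyperplane. An extreme point is \emph{exposed} if some supporting hyperplane meets $\overline\Omega$ in that point alone.

\begin{theorem}[Section~\ref{sec:converse}]\label{thm:converse}
Let $\Omega$ be a properly convex domain whose $C^1$ extreme points are all exposed. Suppose that a projective geodesic ray $c$ is $R$-tracked, with respect to $o$, by a sequence which is strongly uniformly $k$-regular for $k=1$ and $k=d-1$, with constants $C,N$. Then $c$ is Morse, with a gauge depending only on $C$, $N$, $R$ and $(\Omega,o)$.
\end{theorem}

This contains \cite[Theorem 1.8]{IW}, where $\Omega$ is divisible and all of its faces are exposed.

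\subsection{Comparison to previous results}
The only earlier proof of Theorem~\ref{thm:main} known to us is the original one. It uses Benz\'ecri's compactness theorem and a theory of conically related points to show that Morse rays end at $C^1$ extreme points. A result of Islam--Zimmer then produces a large gap over long segments. Separate limiting and matrix arguments lead to a ``straightness'' lemma \cite[Lemma 4.5, Proposition 4.8, Lemma 4.10]{IW}, which allows these gaps to be added up at the cost of an error at each step.

We keep two ideas from that proof: the splitting of $\Rb^d$ defined by supporting hyperplanes at the ends of the geodesic, and the plan of adding up a fixed gain. None of the results just listed is needed. Our inputs are Birkhoff's formula for $\hil$ and the minimax formulas for singular values.

Several other ingredients have precedents. The norms we use are the standard order unit norms of a cone \cite{LN}. Following the length of a transverse vector along a geodesic goes back to Benoist \cite{B2004}. Crampon \cite{Cr} used it to relate Lyapunov exponents to the shape of $\partial\Omega$, and $G$ is a finite-time relative of his exponents. Projections along supporting hyperplanes appear in \cite{IZ}, and our estimate for $\mu_{1,d}$ is essentially \cite[Proposition 10.1]{DGK}. Finally, Dru\c{t}u--Spriano--Zbinden \cite{DSZ} recently proved that Morse geodesics are uniformly contracting in a class of spaces which includes Hilbert geometries. We do not use this, but recover the Hilbert case in Corollary~\ref{cor:contracting}.

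\subsection{Comments on the proofs}
Supporting hyperplanes at the two ends of a projective geodesic $c$ span a pencil, which cuts $\Omega$ into slices. A Lipschitz path which crosses the slices at unit rate is automatically a quasi-geodesic. We write down such a path which moves from $c$ towards an asymptotic ray and then returns. If $c$ is Morse, the ray is forced to come close to $c$ within a fixed time, and this says that $G$ gains a definite amount. The gain is small, but that is enough, because superadditivity of $G$ has no error term.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} defines $G$, and Section~\ref{sec:morse} proves that it grows linearly. Section~\ref{sec:sv} compares $G$ with singular values and completes the proof of Theorem~\ref{thm:main}. Sections~\ref{sec:converse} and~\ref{sec:boundary} treat the converse and boundary regularity.

\section{Preliminaries}\label{sec:prelim}

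\subsection{The order defined by a cone}
Let $\Cc\subset\Rb^d$ be an open convex cone over $\Omega$, and write $u\le v$ when $v-u\in\overline\Cc$. Inside $\hil$, a vector of $\Cc$ stands for its image in $\Omega$. Birkhoff's formula \cite{Bi}, \cite[Section 2.1]{LN} restates the cross-ratio definition of the metric as
\begin{equation}\label{eq:birkhoff}
\hil(x,y)=\min\left\{\tfrac12\log(\beta/\alpha)\;:\;\alpha,\beta>0,\ \ \alpha x\le y\le\beta x\right\}.
\end{equation}
Each $x\in\Cc$ defines a norm on $\Rb^d$,
\[
\norm{v}_x=\min\{r\ge0:-rx\le v\le rx\}.
\]
If $x\le ky$ then $\norm{v}_y\le k\norm{v}_x$. If $g\Cc=\Cc$ then $\norm{gv}_{gx}=\norm{v}_x$.

\begin{lemma}\label{lem:order}
Let $x,y\in\Cc$, and let $\phi,\psi$ be linear forms which are positive on $\Cc$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The function $\frac12\log(\psi/\phi)$ is $1$-Lipschitz on $\Omega$.
\item If $\phi(x)=\phi(y)$ and $\hil(x,y)\le D$, then $e^{-2D}x\le y\le e^{2D}x$.
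\item Let $y_t=\sum_if_i(t)v_i$ be a path in $\Cc$, with $v_i\ge0$ and $f_i>0$. If every $\log f_i$ is $L$-Lipschitz, then the path is $L$-Lipschitz for $\hil$.
\item If $\norm{v}_x\le\frac12$, then $\hil(x,x+v)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha x\le y\le\beta x$, then $\phi(y)/\phi(x)$ and $\psi(y)/\psi(x)$ lie in $[\alpha,\beta]$. With \eqref{eq:birkhoff}, this gives (a) and (b). In (c) we have $e^{-L|s-t|}y_t\le y_s\le e^{L|s-t|}y_t$, and in (d) we have $\frac12x\le x+v\le\frac32x$.
\end{proof}

\subsection{Frames and the gap function}
Let $c:I\to\Omega$ be a projective geodesic. Extend it to a full line, and lift the endpoints to vectors $a,b\ge0$ so that
\[
c(t)=[x_t],\qquad x_t:=e^ta+e^{-t}b.
\]
Supporting hyperplanes at the endpoints give linear forms $a^*,b^*$, positive on $\Cc$, with $a^*(b)=b^*(a)=0$ and $a^*(a)=b^*(b)=1$. We call $(a,b,a^*,b^*)$ a \emph{frame} for $c$, and from now on every projective geodesic comes with one. Put
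\[
W=\ker a^*\cap\ker b^*,\qquad\tau=\tfrac12\log(a^*/b^*),\qquad\norm{\cdot}_t=\norm{\cdot}_{x_t}.
\]
Then $\Rb^d=\Rb a\oplus W\oplus\Rb b$. The function $\tau$ is $1$-Lipschitz on $\Omega$, and the \emph{slice} $\tau^{-1}(t)$ consists of the points $[x_t+w]\in\Omega$ with $w\in W$. Since $x_t\le e^{|s-t|}x_s$, we have
\begin{equation}\label{eq:trivial}
\norm{v}_s\le e^{|s-t|}\norm{v}_t\qquad\text{for all }v\in\Rb^d.
\end{equation}
The following function measures how much this can be improved on $W$.

\begin{definition}
The \emph{gap function} of $c$ is
\[
G(s,t)=|s-t|-\log\max_{w\in W\setminus\{0\}}\frac{\norm{w}_s}{\norm{w}_t}.
\]
\end{definition}

By \eqref{eq:trivial}, $G\ge0$. The maximum of a product is at most the product of the maxima, so
\begin{equation}\label{eq:super}
G(s,u)\ge G(s,t)+G(t,u)\qquad\text{whenever $t$ lies between $s$ and $u$.}
\end{equation}
Shifting the parameter of $c$ rescales $a$ and $b$, and reversing it exchanges them. Neither changes $W$ or the norm attached to a given point of $c$, so we use both operations freely.

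\section{Morse geodesics have linearly growing gap functions}\label{sec:morse}

Let $c:I\to\Omega$ be an $M$-Morse projective geodesic, and set
\begin{equation}\label{eq:constants}
D=2M(4,2),\qquad T=2D+2,\qquad\eps=\tfrac12e^{-2D},\qquad\kappa=\eps/T.
\end{equation}
This section proves the following estimate.

\begin{proposition}\label{prop:gap}
For all $s,t\in I$, we have $G(s,t)\ge\kappa|s-t|-1$.
\end{proposition}

\subsection{Detours}
A \emph{detour} is a path $y:[p,q]\to\Cc$, with $[p,q]\subset I$, which is $4$-Lipschitz for $\hil$, satisfies $\tau(y_t)=t$ for all $t$, and has $\hil(y_t,x_t)\le1$ for $t=p,q$.

\begin{lemma}\label{lem:detour}
Every detour satisfies $\hil(y_t,x_t)\le D$ for $p<t<q$.
\end{lemma}

\begin{proof}
Replace $y_p,y_q$ by $x_p,x_q$. As $\tau$ is $1$-Lipschitz, the new map satisfies $|s-t|\le\hil(y_s,y_t)\le4|s-t|+2$. By the Morse property, $y_t$ is within $D/2$ of some $x_u$. Applying $\tau$ gives $|u-t|\le D/2$.
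\end{proof}

\subsection{The key lemma}

\begin{lemma}\label{lem:key}
If $[0,2T]\subset I$, then $G(T,0)\ge\eps$.
\end{lemma}

\begin{proof}
Let $w\in W$ with $\norm{w}_0=1$, so that $x_0+w\ge0$. For $1\le t\le2T-1$, put $\lambda_t=e^{T-1-|t-T|}$ and
\[
z_t=x_t+e^{-t}w=(2\sinh t)\,a+e^{-t}(x_0+w),\qquad y_t=x_t+\lambda_tz_t.
\]
Thus $z_t$ runs along the ray from $[x_0+w]$ to $[a]$.

We check that $y$ is a detour. It is a combination of the vectors $a,\,b,\,a,\,x_0+w\ge0$ with coefficients $e^t$, $e^{-t}$, $2\lambda_t\sinh t$ and $\lambda_te^{-t}$. Their logarithms are $3$-Lipschitz, since $\coth t<2$ for $t\ge1$. So $y$ is $3$-Lipschitz by Lemma~\ref{lem:order}(c). Next, $y_t\in(1+\lambda_t)x_t+W$, so $\tau(y_t)=t$. At both endpoints $y_t=2x_t+e^{-t}w$, and $\norm{e^{-t}w}_t\le1$ by \eqref{eq:trivial}, so Lemma~\ref{lem:order}(d) applies.

Hence $\hil(y_T,x_T)\le D$. Applying Lemma~\ref{lem:order}(b) to $(1+\lambda_T)x_T$ and $y_T$, with $\phi=a^*$, we get
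\[
x_T+\lambda_Tz_T\ge e^{-2D}(1+\lambda_T)x_T\ge2\eps\lambda_Tx_T.
\]
Since $1/\lambda_T=e^{-2D-1}\le\eps$, it follows that $z_T\ge\eps x_T$. In other words, $e^{-T}w\ge-(1-\eps)x_T$. The same holds for $-w$, so $\norm{w}_T\le(1-\eps)e^T$. Therefore $G(T,0)\ge-\log(1-\eps)\ge\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
After shifting and reversing the parameter, we may assume that $t=0\le s$. Let $k=\lfloor s/T\rfloor$. Lemma~\ref{lem:key} gives $G((j+1)T,jT)\ge\eps$ for $0\le j\le k-2$. By \eqref{eq:super} and $G\ge0$,
\[
G(s,0)\ge(k-1)\eps\ge\kappa s-2\eps\ge\kappa s-1.\qedhere
\]
\end{proof}

\section{Singular values of tracking sequences}\label{sec:sv}

\subsection{The gap function computes singular value gaps}
The next lemma holds for every projective geodesic $c$, Morse or not.

\begin{lemma}\label{lem:sv}
There is a constant $K$, depending only on $R$ and $(\Omega,o)$, with the following property. If $g,h\in\Aut(\Omega)$ satisfy $\hil(go,c(s))\le R$ and $\hil(ho,c(t))\le R$, then up to additive errors of at most $K$,
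\[
\mu_{1,d}(g^{-1}h)=2|s-t|,\qquad\mu_{1,2}(g^{-1}h)=G(s,t),\qquad\mu_{d-1,d}(g^{-1}h)=G(t,s).
\]
\end{lemma}

\begin{proof}
The third estimate follows from the second, because $\mu_{d-1,d}(g^{-1}h)=\mu_{1,2}(h^{-1}g)$. For the first two, we may reverse $c$ and assume that $m=t-s\ge0$. We write $\asymp$ for equality up to a factor bounded in terms of $R$ and $(\Omega,o)$, and $|\cdot|$ for the Euclidean norm.

Lift $o$ to a unit vector of $\Cc$. By \eqref{eq:birkhoff}, $g$ has a lift preserving $\Cc$ with $x_s\le go\le e^{2R}x_s$. Then
\[
\norm{v}_s\asymp\norm{v}_{go}=\norm{g^{-1}v}_o\asymp|g^{-1}v|.
\]
Likewise $\norm{v}_t\asymp|h^{-1}v|$. So $g^{-1}h$ stretches the vector $h^{-1}v$ by a factor comparable to $Q(v):=\norm{v}_s/\norm{v}_t$. The minimax formulas, taken over subspaces $P\subset\Rb^d$, give
\begin{equation}\label{eq:minimax}
\sigma_k(g^{-1}h)\asymp\max_{\dim P=k}\ \min_{P\setminus\{0\}}Q\asymp\min_{\dim P=d-k+1}\ \max_{P\setminus\{0\}}Q.
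\end{equation}

For any $r$ we have $0\le a\le e^{-r}x_r$, and $|a^*(v)|\le e^r\norm{v}_r$ by positivity of $a^*$. Hence $\norm{a}_r=e^{-r}$ and $\norm{a^*(v)a}_r\le\norm{v}_r$. In the same way $\norm{b}_r=e^r$ and $\norm{b^*(v)b}_r\le\norm{v}_r$. By the triangle inequality,
\begin{equation}\label{eq:split}
\norm{u}_r+\norm{w}_r\le3\norm{u+w}_r\qquad\text{for }u\in\Rb a\cup\Rb b\text{ and }w\in W.
\end{equation}

By \eqref{eq:trivial}, the largest and smallest values of $Q$ are $Q(a)=e^m$ and $Q(b)=e^{-m}$. So $\sigma_1\asymp e^m$ and $\sigma_d\asymp e^{-m}$. Let $q=e^{m-G(s,t)}$ be the maximum of $Q$ on $W$, attained at $w_0$. Since $Q(b)\le q\le Q(a)$, inequality \eqref{eq:split} shows that $Q\le3q$ on the hyperplane $W\oplus\Rb b$, and that $Q\ge q/3$ on the plane $\Rb a\oplus\Rb w_0$. Thus $\sigma_2\asymp q$ by \eqref{eq:minimax}.
\end{proof}

\subsection{Morse geodesics are strongly uniformly regular}
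A routine reduction takes care of geodesics which are not projective.

\begin{lemma}\label{lem:straighten}
Let $c':I\to\Omega$ be an $M$-Morse geodesic, and let $E=2M(1,0)$. There is a projective geodesic $c:I\to\Omega$ with $\hil(c(t),c'(t))\le E$ for all $t$. It is Morse with gauge $M(L,A+2E)+E$.
\end{lemma}

\begin{proof}
First let $I=[p,q]$, and let $c$ be the projective segment from $c'(p)$ to $c'(q)$. Each $c(t)$ is within $E/2$ of some $c'(u)$. Comparing distances to the two endpoints gives $|u-t|\le E/2$, so $\hil(c(t),c'(t))\le E$. For general $I$, the same argument applies to each compact subinterval, and we take a subsequential limit as these exhaust $I$. To get the gauge, move the two endpoints of a quasi-geodesic from $c$ to $c'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:straighten} we may assume that $c$ is projective, after changing $M$ and $R$ in a way that depends only on $M$. For $k\in\{1,d-1\}$, Proposition~\ref{prop:gap} and Lemma~\ref{lem:sv} give
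\[
\mu_{k,k+1}(\gamma_n^{-1}\gamma_{n+m})\ge\kappa m-1-K,\qquad|\mu_{1,d}(\gamma_n^{-1}\gamma_{n+m})-2m|\le K.
\]
So $\{\gamma_n\}$ diverges, and we may take $C=\kappa/3$ and $N=(3+4K)/\kappa$.
\end{proof}

\section{Contraction and the converse}\label{sec:converse}

A geodesic is \emph{$\Delta$-contracting} if the nearest-point projection of every ball disjoint from it has diameter at most $\Delta$. As in \cite{IW}, we use the following general fact.

\begin{fact}[{see \cite[Lemma 3.3]{Su}}]\label{fact:morse}
In a given proper geodesic metric space, all $\Delta$-contracting geodesics are Morse, with a gauge depending only on $\Delta$.
\end{fact}

\subsection{A criterion for contraction}
Given $\kappa,B>0$, consider two conditions on a projective geodesic $c:I\to\Omega$, one on gaps and one on slices:
\begin{itemize}
\item[(G)] $G(s,t)\ge\kappa|s-t|-B$ for all $s,t\in I$.
\item[(S)] If $[t-B,t+B]\subset I$, $w\in W$ and $x_t+w\ge0$, then $\norm{w}_t\le e^B$.
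\end{itemize}
Both become weaker as $B$ grows. Condition (S) says that the slices are roughly symmetric about $c$, in the spirit of Benoist's quasisymmetric convexity \cite{B2003}.

\begin{proposition}\label{prop:criterion}
Suppose that $c$ satisfies \textup{(G)} and \textup{(S)}. Then every geodesic $c':I\to\Omega$ with $\hil(c(t),c'(t))\le E$ for all $t$ is $\Delta$-contracting, where $\Delta$ depends only on $\kappa$, $B$ and $E$.
\end{proposition}

\begin{proof}
Choose $L>E+1$ with $e^{2B-\kappa L}\le\frac14$. Let $\bar\tau$ be $\tau$ followed by the nearest-point retraction $\Rb\to I$. We claim that for $y,z\in\Omega$,
\begin{equation}\label{eq:claim}
\hil(y,z)\le\hil(y,c')\quad\Longrightarrow\quad|\bar\tau(y)-\bar\tau(z)|<2(L+B).
\end{equation}
If the conclusion fails, some interval $[t-L-B,t+L+B]$ lies in both $I$ and $\tau([y,z])$. So the projective segment $[y,z]$ contains two points $[x_{t\pm L}+w_\pm]$ with $w_\pm\in W$. By (S) and (G),
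\[
\norm{w_\pm}_t\le e^{2B+(1-\kappa)L}\le e^L/4.
\]
The sum of the two lifts is $(e^L+e^{-L})x_t+w_++w_-$. It represents a point $p$ between them, with $\hil(p,c(t))\le1$ by Lemma~\ref{lem:order}(d). As $\tau(p)=t$, both points are at distance at least $L$ from $p$, and one of them lies on $[p,z]$. Therefore
\[
\hil(y,c')\le\hil(y,p)+1+E\le\hil(y,z)-L+1+E<\hil(y,z),
\]
which proves \eqref{eq:claim}.

Now let $z$ lie in a ball about $y$ which misses $c'$, and let $c'(u)$ be a nearest point to $z$. Then \eqref{eq:claim} applies to the pairs $(y,z)$ and $(z,c'(u))$. Since $|\bar\tau(c'(u))-u|\le E$, we get $|u-\bar\tau(y)|\le4(L+B)+E$. So $\Delta=8(L+B)+2E$ works.
\end{proof}

\subsection{Exposed points}
Under the hypothesis of Theorem~\ref{thm:converse}, the gap condition controls the slices. The last step of the next proof uses exposedness as in \cite[Section 3]{IW}.

\begin{lemma}\label{lem:exposed}
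Suppose that every $C^1$ extreme point of $\partial\Omega$ is exposed, and fix $o,R,\kappa,B$. There is a constant $B'$ with the following property. If a projective ray $c:[0,\infty)\to\Omega$ satisfies \textup{(G)} and $\hil(o,c(0))\le R$, then $\norm{w}_0\le e^{B'}$ for every $w\in W$ with $x_0+w\ge0$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such rays, with frames $(a_k,b_k,a_k^*,b_k^*)$ and vectors $w_k$, for which $\norm{w_k}_{a_k+b_k}\to\infty$. Scale the frames so that $a_k+b_k$ stays in a compact subset of $\Cc$. They are then bounded, since $0\le a_k,b_k\le a_k+b_k$ and both forms are dominated by $\norm{\cdot}_{a_k+b_k}$. Along a subsequence, they converge to a frame $(a,b,a^*,b^*)$ of a projective ray, and $w_k/|w_k|$ converges to a nonzero vector $z\in W$ with $z\ge0$.

The subspace $W$ and the norms depend continuously on the frame, so the limit ray satisfies (G). For nonzero $w\in W$, this gives
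\begin{equation}\label{eq:limits}
e^t\norm{w}_t\to\infty\quad\text{and}\quad e^{-t}\norm{w}_t\to0\qquad\text{as }t\to\infty.
\end{equation}

Suppose that $[a]$ is not extreme. Working in the chart $\{a^*=1\}$, we find $w\ne0$ with $a^*(w)=0$ and $a\pm w\ge0$. Then $\pm b^*(w)\ge0$, so $w\in W$. Also $\norm{w}_t\le\norm{a}_t=e^{-t}$, contradicting \eqref{eq:limits}. So $[a]$ is extreme.

Next, let $\phi$ be a linear form, positive on $\Cc$, with $\phi(a)=0$. For $w\in W$,
\[
|\phi(w)|\le\norm{w}_t\,\phi(x_t)=e^{-t}\norm{w}_t\,\phi(b)\to0.
\]
Thus $\Pb(\Rb a\oplus W)$ is the only supporting hyperplane at $[a]$. It contains a second point $[z]$ of $\overline\Omega$. So $[a]$ is a $C^1$ extreme point which is not exposed, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $s,t\ge0$ with $|s-t|>N+2$, and choose indices $n,n'$ within $1$ of $s,t$. Then $\mu_{1,2}(\gamma_n^{-1}\gamma_{n'})>C\mu_{1,d}(\gamma_n^{-1}\gamma_{n'})$. This is $1$-regularity if $n<n'$, and $(d-1)$-regularity if $n>n'$. Lemma~\ref{lem:sv}, with $R+1$ in place of $R$, gives $G(s,t)\ge C(2|s-t|-K)-K$. Since $G\ge0$, condition (G) holds with $\kappa=2C$ and $B=(C+1)K+2C(N+2)$.

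Given $t\ge0$, choose $n$ within $1$ of $t$. The ray $s\mapsto\gamma_n^{-1}c(t+s)$, with the transported frame, satisfies (G) and starts within $R+1$ of $o$. Applying Lemma~\ref{lem:exposed} to these rays shows that $c$ satisfies (S), once $B$ is replaced by $\max\{B,B'\}$. Now apply Proposition~\ref{prop:criterion} with $c'=c$, and then Fact~\ref{fact:morse}.
\end{proof}

\subsection{Morse geodesics are contracting}
A second detour shows that Morse geodesics satisfy (S) in every domain.

\begin{lemma}\label{lem:slices}
An $M$-Morse projective geodesic satisfies \textup{(S)} with $B=T$, where $T$ is as in \eqref{eq:constants}.
\end{lemma}

\begin{proof}
Suppose not. After shifting the parameter and shrinking $w$, we have $[-T,T]\subset I$ and a vector $w\in W$ with $x_0+w\ge0$ and $\norm{w}_0=e^T$. For $|t|\le T$, put $\lambda_t=\frac12e^{-2|t|}$ and
\[
y_t=x_t+\lambda_tw=(e^t-\lambda_t)a+(e^{-t}-\lambda_t)b+\lambda_t(x_0+w).
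\]
For $t\ne0$ we have $|\lambda_t'|=2\lambda_t\le e^{\pm t}$, so $|(e^{\pm t}-\lambda_t)'|\le2e^{\pm t}\le4(e^{\pm t}-\lambda_t)$. By Lemma~\ref{lem:order}(c), $y$ is $4$-Lipschitz. Also $\tau(y_t)=t$, and \eqref{eq:trivial} gives $\norm{\lambda_tw}_t\le\frac12$ at $t=\pm T$. So $y$ is a detour. Lemmas~\ref{lem:detour} and~\ref{lem:order}(b) give $x_0+w/2\le e^{2D}x_0$. As $w\ge-x_0$, we get $\norm{w}_0\le2e^{2D}<e^T$, a contradiction.
\end{proof}

We recover \cite[Theorem 1.17]{IW}, in the uniform version due to \cite{DSZ}.

\begin{corollary}\label{cor:contracting}
An $M$-Morse geodesic in a properly convex domain is $\Delta$-contracting, with $\Delta$ depending only on $M$.
\end{corollary}

\begin{proof}
The projective geodesic given by Lemma~\ref{lem:straighten} satisfies (G) and (S), by Proposition~\ref{prop:gap} and Lemma~\ref{lem:slices}. Apply Proposition~\ref{prop:criterion}.
\end{proof}

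\section{Regularity at the endpoint of a Morse ray}\label{sec:boundary}

Near a $C^1$ point $x$, write $\partial\Omega$ as the graph of a convex function $f\ge0$ over the supporting hyperplane, with $x$ at the origin. Let $\alpha(x)$ be the supremum of the exponents for which $f(w)=O(|w|^\alpha)$ as $w\to0$. Let $\beta(x)$ be the infimum of those for which $|w|^\beta=O(f(w))$.

\begin{corollary}[{\cite[Corollary 1.14]{IW}}]\label{cor:boundary}
Let $c$ be an $M$-Morse projective ray tracked by $\{\gamma_n\}$, and let $\kappa$ be as in \eqref{eq:constants}. Then $x=c(\infty)$ is a $C^1$ point, and
\[
\alpha(x)=\liminf_{n\to\infty}\frac{\mu_{1,d}(\gamma_n)}{\mu_{1,d-1}(\gamma_n)}\ge\frac{2}{2-\kappa},\qquad
\beta(x)=\limsup_{n\to\infty}\frac{\mu_{1,d}(\gamma_n)}{\mu_{1,2}(\gamma_n)}\le\frac2\kappa.
\]
\end{corollary}

\begin{proof}
In the chart $\{a^*=1\}$, the boundary near $x$ is the graph over $W$ of $f(w)=\inf\{h:a+w+hb\ge0\}$. The sublevel set $S_t=\{f\le e^{-2t}\}$ equals $\{w\in W:x_t+e^tw\ge0\}$. For $t\ge T$, Lemma~\ref{lem:slices} places it between the $\norm{\cdot}_t$-balls in $W$ of radii $e^{-t}$ and $e^{T-t}$. So, in the fixed norm $\norm{\cdot}_0$ and up to a factor $e^T$, its inner and outer radii about $0$ are $e^{G(t,0)-2t}$ and $e^{-G(0,t)}$. By Proposition~\ref{prop:gap}, the sets $S_t$ shrink to $\{0\}$.

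Now $f(w)=O(|w|^\alpha)$ exactly when the inner radius is eventually at least a constant times $e^{-2t/\alpha}$. Similarly, $|w|^\beta=O(f(w))$ exactly when the outer radius is $O(e^{-2t/\beta})$. Hence
\[
\alpha(x)=\liminf_{t\to\infty}\frac{2t}{2t-G(t,0)},\qquad\beta(x)=\limsup_{t\to\infty}\frac{2t}{G(0,t)}.
\]
Proposition~\ref{prop:gap} gives the two bounds. In particular $f(w)=o(|w|)$, so $x$ is a $C^1$ point. Lemma~\ref{lem:sv}, with $g=\mathrm{id}$, $s=0$, $h=\gamma_{\lceil t\rceil}$ and $R$ large enough, gives the two formulas.
\end{proof}

These formulas are stated in \cite[Theorem 1.13]{IW} for every tracked projective ray ending at an exposed $C^1$ extreme point. In that generality the formula for $\beta$ needs a further hypothesis, such as (S), because $G$ only sees the symmetric part of each slice.

\begin{example}
Realize $\Hb^2$ as $\{(w,h):h>w^2\}$, and parameterize its boundary by $w\in\Rb\cup\{\infty\}$. Let $\Gamma\subset\Aut(\Hb^2)$ be a Schottky group whose limit set $\Lambda$ contains $\infty$. The tangent lines at the points of $\Lambda$ cut out a $\Gamma$-invariant properly convex domain $\Omega=\{h>f(w)\}$, where
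\[
f(w)=\max_{p\in\Lambda\cap\Rb}(2pw-p^2)=w^2-\dist(w,\Lambda)^2.
\]
For each $k$, consider the points $p\in\Lambda\cap\Rb$ for which some complementary interval $(u,v)$ of $\Lambda$, of length less than $1/k$, satisfies $0<u-p<(v-u)^k$. As $\Lambda$ is a Cantor set, these points form an open dense subset. By Baire's theorem, some $p$ lies in all of these subsets and is not an endpoint of a complementary interval. Conjugating $\Gamma$, assume that $p=0$.

Then $0<f(w)\le w^2$ for $w\ne0$, so the origin $x$ is an exposed $C^1$ extreme point. At the midpoint $w$ of the $k$th interval we have $f(w)=uv\le(2w)^{k+1}$, so $\beta(x)=\infty$. However, a vertical ray to $x$ lies in the convex hull of $\Lambda$, and so is tracked by a sequence in $\Gamma$. Along that sequence $\mu_{1,3}/\mu_{1,2}\to2$.
\end{example}

\end{document}
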